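\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cM}{{\mathscr M}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\Gen}{{\rm Gen}}
\newcommand{\Lim}{{\rm Lim}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\cd}{{\rm cd}}
\newcommand{\dc}{{\rm dc}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\LP}{{\rm LP}}
\newcommand{\AW}{{\rm AW}}
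\newcommand{\NNR}{{\rm NNR}}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title{NNR by Grafting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Golshani and Shelah that long properness, together with a demand against weak diamond, keeps a countable support iteration from adding reals at limit stages. One lemma on trees of generic filters gives the theorem for all degrees of completeness $2\le\kappa\le\aleph_0$. It also gives the delayed form of the theorem for parameters of regular length. The only iteration theorem quoted is the preservation of properness.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

A countable support iteration of proper forcing notions may add a real at a limit stage although none was added before. One source of examples is the weak diamond of Devlin and Shelah \cite{DS}. Another is the shooting of clubs through $\omega_1$ \cite[Ch.~XVIII, \S1]{Sh}. A preservation theorem for ``no new reals'' (NNR) therefore makes two demands, one against each. In \cite[Ch.~V, \S7 and Ch.~VIII, \S4]{Sh} these are $\mathbb D$-completeness and $(<\omega_1)$-properness; see \cite{Ab} and \cite{EMM} for expositions of this theory.

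The main theorem of Golshani and Shelah \cite[Theorems 3.11 and 3.15]{GS} uses more flexible demands, long properness and $\kappa$-anti weak diamond, which depend on a parameter $\gp$. It says that NNR and the two demands, taken together, pass to limits. Its delayed form \cite[Theorems 6.3 and 6.4]{GS} is used there to combine GCH and Souslin's hypothesis with the failure of club guessing. Hirschorn \cite{Hi} reworked the parameters and described how the proof in \cite{Ab} adapts to them for $\mathbb D$-complete iterands.

The proof in \cite{GS} for $\kappa=\aleph_0$ keeps the number of candidates for the generic filter finite. This takes a tower of five models, a recursion with thirteen clauses and an appeal to \cite[Ch.~XVIII, Claim 2.6]{Sh}. Finite $\kappa$ needs a further construction, which is only outlined there, and for the delayed form the recursion is carried out twice more.

Here we allow infinitely many candidates and place them on a binary tree. A single diagonalization, Lemma \ref{step}, carries such a tree from one stage of the iteration to a later one. It replaces all the constructions just mentioned, uses no form of the preservation of ${}^\omega\omega$-bounding, and is the same for $\kappa=2$ as for $\kappa=\aleph_0$.

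Several ingredients are borrowed. The framework is that of \cite{GS}, and so are the shrinking of a large set in Lemma \ref{node} and the plan of playing a game alongside the construction. Arranging candidates so that they separate two at a time is Shelah's idea; see \cite[Ch.~VIII, \S4]{Sh} and the finite trees in the outline of \cite[Theorem 3.15]{GS}. Following a possibly unbounded sequence of conditions for longer and longer is familiar from his proof that ${}^\omega\omega$-bounding is preserved. Our contribution is the infinite tree of Definition \ref{position} and the grafting which maintains it.

Section \ref{prelim} recalls the two demands, and Section \ref{obstacle} explains the idea of the proof. Section \ref{trees} contains the construction. In Section \ref{first} we deduce the main theorem, Theorem \ref{main}. Sections \ref{delayed} and \ref{second} treat the delayed form. The printed definitions behind that form need some repair, and we prove it under two restrictions, the chief one being that the length of $\gp$ is regular. Remark \ref{readings} gives the details.

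\section{Some preliminaries}\label{prelim}

As in \cite{GS}, $q\ge p$ means that $q$ is the stronger condition. We fix a cardinal $\kappa$ with $2\le\kappa\le\aleph_0$, and $\theta$ is a sufficiently large regular cardinal.

\begin{definition}\label{parameter}
(\cite[Definition 3.2]{GS}) A \emph{reasonable parameter} $\gp$ of length $\lambda$ provides increasing uncountable regular cardinals $\chi_\alpha$ for $\alpha<\lambda$, pairwise disjoint stationary sets $\cE_\alpha$ of countable elementary submodels of $\cH(\chi_\alpha)$, and for each $N\in\cE_\alpha$ a family $D(N)\subseteq\cP(N)$ closed under supersets. We say that $N$ has \emph{rank} $\alpha$, and that the members of $D(N)$ are \emph{large in $N$}. For $N$ of rank $\alpha$ the following hold:
\begin{enumerate}
\item[(a)] the part $\gp\rest\alpha$ of $\gp$ below $\alpha$ belongs to $N$, and so does $\cH(\chi_\beta)$ for $\beta\in N\cap\alpha$;
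\item[(b)] whether a set is large in $N$ depends only on its members of rank less than $\alpha$ (we tacitly discard the others);
\item[(c)] if $X\in D(N)$, $\beta\in N\cap\alpha$ and $y\in N\cap\cH(\chi_\beta)$, then some $M\in X\cap\cE_\beta$ satisfies $y\in M$ and $X\cap M\in D(M)$;
\item[(d)] $N\in D(N)$, and if $X\in D(N)$ and $y\in N\cap\cH(\chi_0)$, then the \emph{tail} $\{M\in X:y\in M\}$ belongs to $D(N)$.
\end{enumerate}
\end{definition}

We have left out the objects $R_\alpha$, which play no role. Clause (d) is implicit in \cite{GS}. It is used there whenever the $y$ in $\cM[\bG,N,y]$ is changed, for instance in the choice of $M_0$ in the proof of Theorem 3.11, and it allows us to suppress $y$. See also \cite[\S2]{Hi}.

We write $N|\alpha$ for $N\cap\cH(\chi_\alpha)$. A statement holds for \emph{almost all} $N\in\cE_\alpha$ if it holds for all those which contain some fixed \emph{witness} $z\in\cH(\chi_\alpha)$. A \emph{model} is a countable elementary submodel of $\cH(\theta)$ or of some $\cH(\chi_\alpha)$.

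Throughout, $\bar\bbQ=\langle\bbP_i,\dot\bbQ_i:i<\ell g(\bar\bbQ)\rangle$ is a countable support iteration of proper forcing notions with $\bar\bbQ,\cP(\Lim\bar\bbQ)\in\cH(\chi_0)$. Conditions are countable partial functions, so $\bbP_i\subseteq\bbP_j$ for $i\le j$. As usual we take the orders to be separative.

\begin{definition}
Let $N$ be a model with $\bar\bbQ,i\in N$, and let $g\subseteq\bbP_i$.
\begin{enumerate}
\item $\Gen(N,\bbP_i)$ is the set of filters on $N\cap\bbP_i$ which meet all dense subsets of $\bbP_i$ lying in $N$. It depends only on $N|0$.
\item The \emph{trace} of $g$ on $N$ is $g\cap N$. If it belongs to $\Gen(N,\bbP_i)$, then $g$ is \emph{generic over $N$}. This phrase always implies $\bar\bbQ,i\in N$.
\item For $N\in\cE_\alpha$, let $\cM[g,N]$ be the set of $M\in N$ of rank less than $\alpha$ such that $g$ is generic over $M$.
\item For $j\ge i$, let $\bbP_j/g=\{p\in\bbP_j:p\rest i\in g\}$.
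\end{enumerate}
These notions apply to a condition $q\in\bbP_i$ through the set $\{p\in\bbP_i:p\le q\}$. If this set is generic over $N$, we call $q$ \emph{totally generic} over $N$. Thus the upper bounds of $g\in\Gen(N,\bbP_i)$ are the totally generic conditions with trace $g$.
\end{definition}

We often use the following standard fact. If $g\in\Gen(N,\bbP_i)$, $p\in N\cap\bbP_j/g$ and $\cI\in N$ is dense above $p$, then $p$ has an extension in $\cI\cap N\cap\bbP_j/g$. The same holds with $\bV$ in place of $N$. We also use Shelah's iteration theorem in its usual form; see \cite[Lemma 31.17]{Je} or \cite[\S2]{Ab}.

\begin{theorem}\label{proper}
Let $B\prec\cH(\theta)$ be countable with $\bar\bbQ,i,j\in B$ and $i\le j$. Suppose that $r\in\bbP_i$ is $(B,\bbP_i)$-generic and forces $\dot s\in B\cap\bbP_j/\dot\bG_{\bbP_i}$. Then some $(B,\bbP_j)$-generic $r'\in\bbP_j$ with $r'\rest i=r$ forces $\dot s\in\dot\bG_{\bbP_j}$. In particular $\bbP_j$ is proper.
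\end{theorem}

\begin{lemma}\label{basic}
Suppose that $\bbP_i$ adds no reals.
\begin{enumerate}
\item $\bbP_i$ adds no $\omega$-sequences of elements of $\bV$.
\item Given $q\in\bbP_i$ and $y\in\cH(\theta)$, there are a model $N'\prec\cH(\theta)$ with $q,y\in N'$ and $N'|0\in\cE_0$, and an extension of $q$ which is totally generic over $N'$.
\item Let $L,N$ be models with $L|0\in N$, and let $g\in\Gen(N,\bbP_i)$ be generic over $L$. Then $g\cap L$ belongs to $N$ and has an upper bound in $g$.
\item In {\rm(3)}, let $W\in N$ be a subset of $\bbP_j$, where $j\ge i$. If every upper bound of $g\cap L$ in $\bbP_i$ has an extension in $W$, then $W$ meets $N\cap\bbP_j/g$.
\end{enumerate}
\end{lemma}

\begin{proof}
By properness, the range of a sequence as in (1) is covered by a countable set from $\bV$, so the sequence is coded by a real. This proves (1). Hence the conditions which decide the trace of the generic filter on a given model are dense. Now (2) follows from properness and the stationarity of $\cE_0$. In (3), some $q\in g$ decides the trace on $L$, and then $g\cap L=\{p\in L\cap\bbP_i:p\le q\}$. In (4), the set $\{w\rest i:w\in W\}$ belongs to $N$ and is dense above this $q$.
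\end{proof}

We come to the two demands, long properness and $\kappa$-anti weak diamond. They are clauses (c) and (d) of \cite[Definitions 3.9 and 3.14]{GS}, stated for given models.

\begin{definition}\label{demands}
Let $i\le j$, and let $K\in L$ be members of $\bigcup_\alpha\cE_\alpha$ which contain $\bar\bbQ,i,j$.
\begin{enumerate}
\item $\LP(L;i,j)$, which does not involve $K$, says the following. Suppose that $q\in\bbP_i$ is totally generic over $L$, that $p\in L\cap\bbP_j/q$, and that $Y\subseteq\cM[q,L]$ is large in $L$. Then some $q'\in\bbP_j$ above $p$ and $q$ is totally generic over $L$, with $Y\cap\cM[q',L]$ large in $L$.
\item Let $0<n<1+\kappa$. Filters or conditions $g_0,\dots,g_{n-1}$ of $\bbP_i$ are \emph{linked at $(K,L)$} if they are (totally) generic over $K$ and $L$, have the same trace on $K$, and $\bigcap_{\ell<n}\cM[g_\ell,L]$ is large in $L$.
\item $\AW(K,L;i,j)$ says the following. Suppose that $q_0,\dots,q_{n-1}\in\bbP_i$ are linked at $(K,L)$ and $p\in K\cap\bbP_j/q_0$. Then some $h\in L\cap\Gen(K,\bbP_j)$ contains $p$ and has, for each $\ell<n$, an upper bound in $L\cap\bbP_j/q_\ell$.
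\end{enumerate}
\end{definition}

In \cite{GS} the last requirement is that some member of the trace of $q_\ell$ on $L$ forces $h$ to be bounded in $\bbP_j/\dot\bG_{\bbP_i}$. This is equivalent, by genericity over $L$. When we assert $\LP$ or $\AW$ for all models of some kind, we mean those which contain $\bar\bbQ,i,j$. Both demands hold for $i=j$ if $\bbP_j$ adds no reals.

\begin{remark}\label{nnr}
If for every $K\in\cE_0$ containing $\bar\bbQ,j$ there is an $L$ with $\AW(K,L;0,j)$, then $\bbP_j$ adds no reals. Indeed, given $p$ and a name for a real, choose $K$ containing both and take $n=1$. An upper bound of $h$ extends $p$ and decides the real.
\end{remark}

A model of rank $0$ cannot contain one of higher rank, but it can contain all that we need to know about it. The \emph{code} $\cd(L)$ is the pair consisting of $L|0$ and the set of all finite sequences $\langle(i_k,g_k):k<m\rangle$ with $g_k\in\Gen(L,\bbP_{i_k})$ and $\bigcap_k\cM[g_k,L]\in D(L)$. It belongs to $\cH(\chi_0)$, since $\cP(\Lim\bar\bbQ)$ does.

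Together, the two demands keep linked filters linked.

\begin{lemma}\label{node}
Assume $\LP(L;i,j)$ and $\AW(K,L;i,j)$, and that $\bbP_i$ adds no reals. Let $N$ be a model containing $\cd(L)$, let $g_0,\dots,g_{n-1}\in\Gen(N,\bbP_i)$ be linked at $(K,L)$, and let $p\in K\cap\bbP_j/g_0$. Then there are conditions $p_\ell\in N\cap\bbP_j/g_\ell$ above $p$, for $\ell<n$, which are linked at $(K,L)$.
\end{lemma}

\begin{proof}
The traces $g_\ell\cap L$ are bounded, by Lemma \ref{basic}(3). So $\AW$ gives $h\in\Gen(K,\bbP_j)$ containing $p$, with upper bounds $b_\ell\in L\cap\bbP_j/g_\ell$. Put $Y_0=\bigcap_\ell\cM[g_\ell,L]$. We choose in turn $p_\ell\ge b_\ell$, totally generic over $L$, such that $Y_{\ell+1}=Y_\ell\cap\cM[p_\ell,L]$ is large in $L$.

The set $W$ of possible choices for $p_\ell$ is definable from $\cd(L)$, $b_\ell$, and the traces on $L$ of $g_0,\dots,g_{n-1},p_0,\dots,p_{\ell-1}$. Hence $W\in N$. By $\LP$ and Lemma \ref{basic}(4) we can take $p_\ell\in W\cap N\cap\bbP_j/g_\ell$. All the $p_\ell$ have trace $h$ on $K$, and $Y_n$ shows that they are linked.
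\end{proof}

\section{The obstacle at limit stages}\label{obstacle}

This section is informal. At a limit stage we want conditions $r_m\in\bbP_{i_m}$, with $r_{m+1}\rest i_m=r_m$, which decide the generic filter on a model $K$. To decide the next piece on $K$ we need information about the present generic filter on a larger model, and we may not strengthen $r_m$ to obtain it. The anti weak diamond demand lets us manage with two candidates for this information, but properness leaves countably many.

Suppose, however, that the candidates lie on a binary tree, whose higher nodes describe the filter on larger models. Then Lemma \ref{node}, applied at each node, extends the whole tree to the next stage. The trouble is that an extended branch need not have an upper bound, although its finite pieces do.

So for each $k$ we leave the extended branch at its $k$-th node and continue along some branch which is bounded. These continuations form a comb. The comb depends on the generic filter, but properness confines it to a countable list known in advance. We graft the $k$-th tooth of the $k$-th comb onto the tree. Whichever comb is the right one, one of its teeth has been grafted, and the tree is still binary.

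\section{Trees of generic filters}\label{trees}

Fix a limit ordinal $\delta\le\ell g(\bar\bbQ)$ and some $i_*<\delta$. The models named in this section are understood to contain $\bar\bbQ$, $i_*$ and $\delta$.

\begin{definition}
A pair $K\in L$ of members of $\bigcup_\alpha\cE_\alpha$ is \emph{good} if for all $i\le j$ in $K\cap\delta$ we have $\LP(L;i,j)$ and, when $i\ge i_*$, also $\AW(K,L;i,j)$. An ordinal $\gamma<\lambda$ \emph{serves} $K$ if $(K,L)$ is good for almost all $L\in\cE_\gamma$.
\end{definition}

The following is assumed until the end of the section.

\begin{hypothesis}\label{hyp}
No $\bbP_j$ with $j<\delta$ adds reals, and every $K\in\cE_0$ is served by some ordinal.
\end{hypothesis}

\begin{definition}\label{tree}
Let $i_*\le i<\delta$. An \emph{$i$-tree} is a rooted tree of height $\omega$ without maximal nodes, in which each node $t$ has a label $(K_t,L_t,g_t)$ such that:
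\begin{enumerate}
\item[(a)] $(K_t,L_t)$ is good and $g_t\in\Gen(K_t,\bbP_i)$;
\item[(b)] the immediate successors $u$ of $t$ all have the same $K_u$, and $\cd(L_t)\in K_u\in\cE_0$;
\item[(c)] there are fewer than $1+\kappa$ such $u$, and the filters $g_u$ are linked at $(K_t,L_t)$, with trace $g_t$ on $K_t$.
\end{enumerate}
We call $K_t$ the \emph{model} and $g_t$ the \emph{filter} of $t$. Different nodes may have the same label.

An \emph{$i$-chain} is an $i$-tree with only one branch, regarded as an $\omega$-sequence of labels. A condition \emph{bounds} a chain if it bounds all its filters, and a generic filter \emph{follows} the chain if it includes them. If the part of a tree from some node upwards is a chain, we call that part a \emph{twig}.
\end{definition}

Note that $K_t|0$ and $g_t$ increase along each branch.

\begin{lemma}\label{chain}
Let $i_*\le i<\delta$, and let $q\in\bbP_i$ be totally generic over $K\in\cE_0$. Then some extension of $q$ bounds an $i$-chain whose first model is $K$.
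\end{lemma}

\begin{proof}
Let $\bG\ni q$ be $\bbP_i$-generic over $\bV$, and put $K_0=K$. Suppose that $\bG$ is generic over $K_k\in\cE_0$. Any $s\in\bbP_i$ belongs to some $L$ for which $(K_k,L)$ is good. By $\LP(L;0,i)$, it extends to some $s'$ which is totally generic over $L$ with $\cM[s',L]$ large. By Lemma \ref{basic}(2), a further extension is totally generic over a member of $\cE_0$ containing $\cd(L)$.

By density, then, there are $L_k$ and $K_{k+1}\in\cE_0$ such that $(K_k,L_k)$ is good, the single filter $\bG$ is linked at $(K_k,L_k)$, $\cd(L_k)\in K_{k+1}$, and $\bG$ is generic over $K_{k+1}$. The sequence $\langle(K_k,L_k,\bG\cap K_k):k<\omega\rangle$ belongs to $\bV$ by Lemma \ref{basic}(1), and it is an $i$-chain. Some member of $\bG$ above $q$ forces that this chain is followed, and so bounds it.
\end{proof}

\begin{definition}\label{position}
An \emph{$i$-position} consists of an $i$-tree, whose root has immediate successors $u_0,\dots,u_{n-1}$, together with conditions $r_\ell\in\bbP_i$ and models $B_\ell\prec\cH(\theta)$ containing $\gp$, such that for each $\ell<n$:
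\begin{enumerate}
\item[(a)] $r_\ell$ is $(B_\ell,\bbP_i)$-generic;
\item[(b)] $r_\ell$ forces that the generic filter follows some \emph{$\ell$-twig}, by which we mean a twig that starts at or above $u_\ell$ and, as a sequence of labels, belongs to $B_\ell$.
\end{enumerate}
\end{definition}

By (b), each $r_\ell$ bounds the filter of the root.

Call $r\in\bbP_i$ \emph{ready for $K$} if it bounds an $i$-chain $x$ with first model $K$ and is $(B,\bbP_i)$-generic for some model $B\prec\cH(\theta)$ containing $x$ and $\gp$. Then $x,r,B$ form an $i$-position with $n=1$. By Lemma \ref{chain} and properness, every condition which is totally generic over $K\in\cE_0$ has an extension which is ready for $K$.

The next lemma is the heart of the paper.

\begin{lemma}\label{step}
Suppose we are given an $i$-position with conditions $r_\ell$ and root label $(K,L,g)$. Let $j\in K$ with $i<j<\delta$, and let $p\in K\cap\bbP_j/g$. Then there is a $j$-position with conditions $r'_\ell$ and root label $(K,L,h)$ such that $p\in h$ and $r'_\ell\rest i=r_\ell$ for all $\ell<n$.
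\end{lemma}

\begin{proof}
We keep the nodes $u_\ell$ and the models $B_\ell$. Note that $i$ and $j$ belong to every $K_t$, and hence to every $B_\ell$. Each $\ell$-twig is a final segment of a maximal $\ell$-twig, and the maximal ones are pairwise disjoint.

\smallskip\noindent
\underline{Stage A: lifting the tree.}
We choose $p_t\in K_t\cap\bbP_j/g_t$ by recursion, starting with $p$ at the root. Given $p_t$, apply Lemma \ref{node} to the filters of the immediate successors $u$ of $t$. This gives conditions $p_u\in K_u\cap\bbP_j/g_u$ above $p_t$ which are linked at $(K_t,L_t)$. Let $h_t$ be their common trace on $K_t$.

For every $t$ we have $p_t\in h_t$. In particular $p_u\in h_u$, so $h_u$ and $p_u$ have the same trace on $L_t$. Hence the labels $(K_t,L_t,h_t)$ form a $j$-tree.

If $x$ is a maximal $\ell$-twig, starting at $t$, then $x$ and $p_t$ belong to $B_\ell$, and the recursion along $x$ refers to no other part of the tree. By elementarity we carry out this part of the recursion inside $B_\ell$. Thus the lifted copy of $x$ belongs to $B_\ell$.

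\smallskip\noindent
\underline{Stage B: grafting.}
Do the following for each $\ell$ and each maximal $\ell$-twig $x$. Number its nodes $0,1,2,\dots$, so that its lifted copy is $\langle(K_k,L_k,h_k):k<\omega\rangle$. A \emph{comb} for $x$ is a sequence $\bar c=\langle c_k:0<k<\omega\rangle$ in which $c_k$ is a $j$-chain with first model $K_k$ and first filter $h_k$. The set of combs belongs to $B_\ell$. It is not empty, since the final segments of the lifted copy form a comb.

List the combs which lie in $B_\ell$ as $\bar c^1,\bar c^2,\dots$, allowing repetitions. For each $k>0$ attach a copy of $c^k_k$ to the tree, making its first node a second immediate successor of node $k-1$. The two successors have the same model and the same filter. As $\kappa\ge2$, we still have a $j$-tree, and each $c^k_k$ is an $\ell$-twig of it.

\smallskip\noindent
\underline{Stage C: extending $r_\ell$.}
Let $\bG\ni r_\ell$ be $\bbP_i$-generic over $\bV$. It follows some maximal $\ell$-twig $x$ of the old tree, whose nodes we number as above. For each $k>0$, the condition $p_{k+1}$ bounds $h_k$, and $p_{k+1}\rest i\in g_{k+1}\subseteq\bG$. By Lemma \ref{chain}, the conditions which bound a $j$-chain with first model $K_k$ and first filter $h_k$ are dense above $p_{k+1}$. So one of them lies in $\bbP_j/\bG$.

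Choose such a chain for each $k$. By Lemma \ref{basic}(1) the resulting sequence is in $\bV$. Thus there is a comb for $x$ each of whose chains has a bound in $\bbP_j/\bG$. Since $B_\ell[\bG]\prec\cH(\theta)^{\bV[\bG]}$ and $B_\ell[\bG]\cap\bV=B_\ell$, some such comb belongs to $B_\ell$; say it is $\bar c^k$. For the same reason $c^k_k$ has a bound in $B_\ell\cap\bbP_j/\bG$.

We have shown that $r_\ell$ forces that some $\dot s\in B_\ell\cap\bbP_j/\dot\bG_{\bbP_i}$ bounds an $\ell$-twig of the new tree. Theorem \ref{proper} now gives $r'_\ell$.
\end{proof}

\begin{remark}\label{union}
Suppose that Lemma \ref{step} is applied $\omega$ times, giving $i_m$-positions with conditions $r_{\ell,m}$ and root filters $g_m$. Then $r'_\ell=\bigcup_m r_{\ell,m}$ belongs to $\bbP_\delta$, satisfies $r'_\ell\rest i_0=r_{\ell,0}$, and bounds every $g_m$. Hence it bounds every increasing sequence $\langle p_m:m<\omega\rangle$ with $p_m\in\bbP_\delta/g_m$ and $\dom(p_m)\subseteq\sup_k i_k$.
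\end{remark}

\begin{lemma}\label{awlimit}
If $K\in N\in\cE_\beta$ and some $\gamma<\beta$ serves $K$, then $\AW(K,N;i_*,\delta)$ holds.
\end{lemma}

\begin{proof}
Let $g^0,\dots,g^{n-1}$ be the traces on $N$ of conditions in $\bbP_{i_*}$ which are linked at $(K,N)$. Put $Y=\bigcap_\ell\cM[g^\ell,N]$, and let $p\in K\cap\bbP_\delta/g^0$.

For $\gamma<\beta$, the statement that $\gamma$ serves $K$ can be expressed in $\cH(\chi_\beta)$ using $\gp\rest\beta$. So $N$ contains such a $\gamma$, together with a witness. By Definition \ref{parameter}(c) there is $L\in Y$ such that $(K,L)$ is good and $Y\cap L$ is large in $L$. By the same clause there is $K^+\in Y\cap\cE_0$ containing $\cd(L)$. The filters $g^\ell\cap K^+$ are then linked at $(K,L)$. Let $s_\ell\in g^\ell$ bound $g^\ell\cap K^+$. We claim:
\begin{enumerate}
\item[$(*)$] There are sets $\cI^\ell\subseteq\bbP_{i_*}$, dense above $s_\ell$, such that for any choice of $r_\ell\in\cI^\ell$ $(\ell<n)$, some $h\in\Gen(K,\bbP_\delta)$ contains $p$ and has upper bounds $r'_\ell$ with $r'_\ell\rest i_*=r_\ell$.
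\end{enumerate}

Let $\cI^\ell$ consist of the extensions of $s_\ell$ which are ready for $K^+$. Given $r_\ell\in\cI^\ell$, place their $n$ chains above a common root labelled $(K,L,g^0\cap K)$. This gives an $i_*$-position. Let $i_*=i_0<i_1<\cdots$ be cofinal in $K\cap\delta$, let $\langle\cI_m:m<\omega\rangle$ list the dense subsets of $\bbP_\delta$ in $K$, and put $p_0=p$.

Given an $i_m$-position with root filter $g_m$, and $p_m\in K\cap\bbP_\delta/g_m$, extend $p_m$ to some $p_{m+1}\in\cI_m\cap K\cap\bbP_\delta/g_m$. Apply Lemma \ref{step} to $p_{m+1}\rest i_{m+1}$ to get an $i_{m+1}$-position. The $p_m$ generate a filter $h\in\Gen(K,\bbP_\delta)$, and Remark \ref{union} gives the bounds. This proves $(*)$.

The statement $(*)$ does not mention trees. It holds in $\cH(\chi_\beta)$, and its parameters are in $N$. So we can take the sets $\cI^\ell$ in $N$, pick $r_\ell\in\cI^\ell\cap g^\ell$, and find $h$ and the $r'_\ell$ in $N$, as required.
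\end{proof}

\section{Preservation of not adding reals}\label{first}

\begin{definition}\label{game}
(\cite[Definition 3.6]{GS}) Let $N\in\cE_\alpha$ with $\alpha>0$, and let $N'\prec\cH(\theta)$ be a model containing $N$ and $\gp$. In round $m<\omega$ of the game $\Game'_\alpha(N,N')$ the following objects are played, all from $N'$:
\begin{enumerate}
\item[(a)] the challenger plays $X_m\in D(N)$, with $X_m\subseteq X'_{m-1}$ if $m>0$;
\item[(b)] the chooser plays $M_m\in X_m$ and $Y_m\subseteq X_m$ with $Y_m\in D(M_m)\cap N$;
\item[(c)] the challenger plays $Z_m\subseteq Y_m$ with $Z_m\in D(M_m)$;
\item[(d)] the chooser plays $X'_m\subseteq X_m$ with $X'_m\in D(N)$.
\end{enumerate}
The chooser wins if $\bigcup_m(Z_m\cup\{M_m\})$ is large in $N$. The parameter $\gp$ is a \emph{non-$\Game'$-loser} if the challenger has no winning strategy in any of these games.
\end{definition}

The game $\Game_\alpha(N)$ is obtained by dropping $N'$ and putting $X'_m=X_m$, and $\gp$ is a \emph{$\Game$-winner} if the chooser always has a winning strategy in it. Clearly a $\Game$-winner is a non-$\Game'$-loser.

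\begin{definition}\label{iteration}
(\cite[Definition 3.14]{GS}) $\bar\bbQ$ is a \emph{$\gp$-$\NNR^0_\kappa$ iteration} if:
\begin{enumerate}
\item[(a)] it is a countable support iteration of proper forcing notions, and $\bar\bbQ,\cP(\Lim\bar\bbQ)\in\cH(\chi_0)$;
\item[(b)] $\Lim\bar\bbQ$ adds no reals;
\item[(c)] $\LP(N;i,j)$ holds for all $i\le j\le\ell g(\bar\bbQ)$ and all $N\in\bigcup_\alpha\cE_\alpha$;
\item[(d)] $\AW(K,N;i,j)$ holds whenever $i\le j\le\ell g(\bar\bbQ)$, $K\in\cE_0$, $K\in N\in\cE_\alpha$ and $\otp(K\cap[i,j))<\alpha$.
\end{enumerate}
\end{definition}

We can now prove the main theorem, \cite[Theorems 3.11 and 3.15]{GS}.

\begin{theorem}\label{main}
Let $\gp$ be a reasonable parameter of length $\omega_1$ which is a non-$\Game'$-loser, and let $2\le\kappa\le\aleph_0$. Let $\bar\bbQ$ be a countable support iteration of limit length $\delta$ with $\bar\bbQ,\cP(\Lim\bar\bbQ)\in\cH(\chi_0)$. If $\bar\bbQ\rest j$ is a $\gp$-$\NNR^0_\kappa$ iteration for every $j<\delta$, then so is $\bar\bbQ$.
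\end{theorem}

\begin{proof}
Clause (a) is clear. In clauses (c) and (d) only the pairs $(i_*,\delta)$ with $i_*<\delta$ need attention.

\smallskip\noindent
\underline{Clauses (d) and (b).}
Let $K\in\cE_0$ contain $\bar\bbQ,i_*,\delta$, and put $\gamma=\otp(K\cap[i_*,\delta))$. If $i\le j$ are in $K\cap[i_*,\delta)$, then $\otp(K\cap[i,j))<\gamma$. Hence $\gamma$ serves $K$. So Hypothesis \ref{hyp} holds for every $i_*<\delta$, and Lemma \ref{awlimit} gives (d). Clause (b) follows by Remark \ref{nnr}.

\smallskip\noindent
\underline{Clause (c).}
We prove $\LP(N;i_*,\delta)$ by induction on the rank $\alpha$ of $N$, for all $i_*$ at once. Let $q,p,Y$ be given. By Lemma \ref{basic}(2) there is a model $N'\prec\cH(\theta)$ containing $\gp,N,q,Y$ such that $K=N'|0\in\cE_0$ and some extension of $q$ is totally generic over $K$. A further extension is ready for $K$. This gives an $i_*$-position with $n=1$ and root model $K$, whose root filter $g_0$ contains $q$.

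Let $i_*=i_0<i_1<\cdots$ be cofinal in $N\cap\delta$, and let $\langle\cI_m:m<\omega\rangle$ list the dense subsets of $\bbP_\delta$ in $N$. We describe a strategy for the challenger in $\Game'_\alpha(N,N')$. At the start of round $m$ he has:
\begin{itemize}
\item an $i_m$-position with root model $K$, whose root filter $g_m$ is generic over $N$;
\item a condition $p_m\in N\cap\bbP_\delta/g_m$;
\item a set $X_m\in D(N)\cap N'$ with $X_m\subseteq Y\cap\cM[g_m,N]$, all of whose members contain $p_m$ and $\delta$.
\end{itemize}
Initially $p_0=p$ and $X_0$ is a tail of $Y$. In round $m$ he plays $X_m$, and the chooser answers with $M_m$ and $Y_m$.

\smallskip\noindent
\underline{Stage A.}
The induction hypothesis gives $\LP(M_m;i_m,\delta)$. Since $Y_m\in N$, we can apply Lemma \ref{basic}(4) to $M_m$, $N$ and $g_m\cap N$. It gives $p'\ge p_m$ in $N\cap\bbP_\delta/g_m$, totally generic over $M_m$, such that $Z_m=Y_m\cap\cM[p',M_m]$ is large in $M_m$. The challenger plays $Z_m$, and the chooser plays $X'_m$.

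\smallskip\noindent
\underline{Stage B.}
Extend $p'$ to some $p_{m+1}\in\cI_m\cap N\cap\bbP_\delta/g_m$. Now use $\LP(N;i_m,i_{m+1})$, and apply Lemma \ref{basic}(4) to $N$, $N'$ and $g_m$. It gives $s\ge p_{m+1}\rest i_{m+1}$ in $K\cap\bbP_{i_{m+1}}/g_m$, totally generic over $N$, such that $X'_m\cap\cM[s,N]$ is large in $N$. Let $X_{m+1}$ be the tail of this set determined by $p_{m+1}$. Lemma \ref{step}, applied to $s$, gives the next position.

\smallskip
The chooser wins some play against this strategy. For that play, Remark \ref{union} gives $q'\ge q$ above all the $p_m$. So $q'$ is totally generic over $N$, and $Y\cap\cM[q',N]$ includes the large set $\bigcup_m(Z_m\cup\{M_m\})$.

If $\alpha=0$, every set is large and there is no game. We then use Stage B alone, with $p'=p_m$ and $X'_m=X_m$.
\end{proof}

\begin{remark}
For $\kappa=\aleph_0$, \cite[Definition 3.9]{GS} differs from \cite[Definition 3.14]{GS} by allowing $K$ in clause (d) to have any rank $\beta<\alpha$. This strengthens the hypothesis, so all that we have proved still holds. For such $K$, clause (d) at $\delta$ follows from Lemma \ref{awlimit} if $\beta+1<\alpha$, since $\max\{\gamma,\beta+1\}$ serves $K$. It follows from the case of rank $0$ if $K|0\in\cE_0$, as is always so for simple parameters. We do not treat the remaining case, in which no rank lies between those of $K$ and $N$. The proof in \cite{GS} also needs such a rank, for its model $M_0$.
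\end{remark}

\section{Delayed properness}\label{delayed}

Delayed properness starts from a set which is large at rank $\beta$ and asks only that it remain large at a rank $\alpha\le\beta$. As in \cite[\S4]{GS} there are two versions, which we treat together.

\begin{definition}
\begin{enumerate}
\item A set $Y$ is \emph{$\alpha$-large in $N$} if $N|\alpha\in\cE_\alpha$ and $Y\cap(N|\alpha)\in D(N|\alpha)$.
\item $\gp$ is \emph{simple} if for $N\in\cE_\beta$ and $\alpha\in N\cap\beta$, every set large in $N$ is $\alpha$-large in $N$. In version 2 we assume that $\gp$ is simple.
\item A set $Y$ of models is \emph{closed} if $M\in Y$ and $M|\alpha\in\cE_\alpha$ imply $M|\alpha\in Y$.
\end{enumerate}
\end{definition}

From now on, the sets $Y$ in $\LP$ and the sets played in games are closed. The sets $\cM[g,N]$ are closed, and so are intersections and tails of closed sets. Hence all the preceding arguments remain valid under this convention.

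\begin{definition}
Let $N\in\cE_\beta$ and $\alpha\in N$ with $\alpha\le\beta$. The statement $\LP_\alpha(N;i,j)$ is $\LP(N;i,j)$ with the requirement on $Y'=Y\cap\cM[q',N]$ changed as follows. In version 2, $Y'$ is $\alpha$-large in $N$. In version 1, $Y'$ is $\alpha$-large in $N$ or in some member of $Y'$ of rank $\alpha$.
\end{definition}

For $\alpha=\beta$ both versions are just $\LP(N;i,j)$.

\begin{definition}\label{game2}
Let $N,\alpha,\beta$ be as above, and let $N'$ be as in Definition \ref{game}. In round $m$ of $\Game'_{\alpha,\beta}(N,N')$ the following objects are played, all from $N'$:
\begin{enumerate}
\item[(a)] the challenger plays $X_m\in D(N)$, with $X_m\subseteq X'_{m-1}$ if $m>0$;
\item[(b)] the chooser plays $\alpha_m\in N\cap\alpha$ and $X'_m\subseteq X_m$ with $X'_m\in D(N)$;
\item[(c)] the challenger plays $\beta'_m\in N\cap\beta$ and $y'_m\in N|\alpha_m$;
\item[(d)] the chooser plays $M_m\in X_m$ of rank at least $\max\{\alpha_m,\beta'_m\}$ with $\alpha_m,y'_m\in M_m$, some $y_m\in M_m|\alpha_m$, and $Y_m\subseteq X_m$ with $Y_m\in D(M_m)\cap N$;
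\item[(e)] the challenger plays $M'_m\in\cE_{\alpha_m}$ containing $y_m,y'_m$, and $Z_m\subseteq Y_m$ with $Z_m\in D(M'_m)$. Here $M'_m$ must be $M_m|\alpha_m$ or, in version 1 only, a member of $Y_m$.
\end{enumerate}
If $\alpha=0$, no moves are made. The chooser wins if $\bigcup_m(Z_m\cup\{M'_m\})$ is $\alpha$-large in $N$.
\end{definition}

\begin{definition}
$\cF_\dc$ is the set of functions $f$ on $\lambda$ such that each $f(\alpha)\subseteq[\alpha,\lambda)$ is a club of $\lambda$, these clubs decrease, and $f(\beta)=\bigcap_{\alpha<\beta}f(\alpha)$ for limit $\beta$. We call $\gp$ a \emph{non-$\Game'_f$-loser} if, whenever $\beta\in f(\alpha)$, for almost all $N\in\cE_\beta$ and all $N'$ the challenger has no winning strategy in $\Game'_{\alpha,\beta}(N,N')$.
\end{definition}

As before, this holds if the chooser has winning strategies in the corresponding games without $N'$ and $X'_m$, that is, if $\gp$ is a $\Game_f$-winner.

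\section{Second preservation of not adding reals}\label{second}

\begin{definition}\label{iteration2}
(\cite[Definition 6.1]{GS}) Let $\bar\bbQ$ be as in Section \ref{prelim}, of length less than the cofinality of $\lambda$. It is a \emph{$\gp$-$\NNR^1_\kappa$ iteration} if for each $i<\ell g(\bar\bbQ)$ there are $f_i,f'_i\in\cF_\dc$ such that:
\begin{enumerate}
\item if $\beta\in f_i(\alpha)$, then $\LP_\alpha(N;i,i+1)$ holds for almost all $N\in\cE_\beta$;
\item if $\alpha<\beta\in f'_i(\alpha)$, then $\AW(K,N;i,i+1)$ holds whenever $K\in\cE_\alpha$ and $K\in N\in\cE_\beta$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main2}
Let $\gp$ be a reasonable parameter of regular uncountable length $\lambda$ which is a non-$\Game'_f$-loser for some $f\in\cF_\dc$. Let $\bar\bbQ$ be a $\gp$-$\NNR^1_\kappa$ iteration, where $2\le\kappa\le\aleph_0$. Then for every $j\le\ell g(\bar\bbQ)$ the forcing notion $\bbP_j$ adds no reals, and there is a club $E_j\subseteq\lambda$ such that for all $\beta\in E_j$ and $i<j$:
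\begin{enumerate}
\item for each $\alpha\le\beta$, $\LP_\alpha(N;i,j)$ holds for almost all $N\in\cE_\beta$;
\item $\AW(K,N;i,j)$ holds whenever $K\in N\in\cE_\beta$ and $K$ has rank less than $\beta$.
\end{enumerate}
\end{theorem}

Thus $\alpha\mapsto E_j\setminus\alpha$ can be taken for both of the functions $f_{i,j}$ and $g$ in \cite[Theorems 6.3 and 6.4]{GS}.

\begin{proof}
By diagonal intersection and continuity, there is a club $E_0$ of nonzero limit ordinals $\beta$ such that $\beta\in f(\alpha)\cap f_i(\alpha)\cap f'_i(\alpha)$ for all $\alpha\le\beta$ and all $i$. We find decreasing clubs $E_j$ by induction on $j$. At each stage, (2) and Remark \ref{nnr} show that no reals are added.

\smallskip\noindent
\underline{Case 1: from $j$ to $j+1$.}
Let $E_{j+1}$ be the set of limit points of $E_j$, and let $\beta\in E_{j+1}$. For $i=j$ both clauses are assumed, so let $i<j$. For (1), apply $\LP(N;i,j)$ to $q,p\rest j,Y$ to get $q'$, and then apply $\LP_\alpha(N;j,j+1)$ to $q',p,Y\cap\cM[q',N]$.

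For (2), let $g_\ell$ $(\ell<n)$ be the traces on $N$ of conditions linked at $(K,N)$, and let $p\in K\cap\bbP_{j+1}/g_0$. Take $\gamma\in E_j\cap\beta$ above the rank of $K$. Almost all $L\in\cE_\gamma$ satisfy
\[
\LP(L;i,j),\qquad\AW(K,L;i,j),\qquad\AW(K,L;j,j+1).
\]
By elementarity, $N$ contains some $\gamma<\beta$ with this last property, and a witness. By Definition \ref{parameter}(c), the $g_\ell$ are linked at $(K,L)$ for some such $L\in N$. Lemma \ref{node} gives $p_\ell\in N\cap\bbP_j/g_\ell$ above $p\rest j$ which are linked at $(K,L)$. Then $\AW(K,L;j,j+1)$ gives $h\in L\cap\Gen(K,\bbP_{j+1})$ containing $p$, with bounds $b_\ell\in L\cap\bbP_{j+1}/p_\ell$. The condition $p_\ell\cup(b_\ell\rest\{j\})$ bounds $h$ and lies in $N\cap\bbP_{j+1}/g_\ell$.

\smallskip\noindent
\underline{Case 2: $j=\delta$ is a limit ordinal.}
Let $E=\bigcap_{j<\delta}E_j$, let $e:\lambda\to E$ be its increasing enumeration, and let $E_\delta$ be the club of fixed points of $e$. These are limit points of $E$.

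For $\gamma\in E$, the witnesses for the various pairs $i<j<\delta$ can be combined into one sequence in $\cH(\chi_\gamma)$. So almost all $L\in\cE_\gamma$ satisfy $\LP(L;i,j)$ for all $i\le j$ in $L\cap\delta$, and $\gamma$ serves every $K$ of smaller rank containing $\bar\bbQ,i_*,\delta$. Hence Hypothesis \ref{hyp} holds for every $i_*<\delta$, and Lemma \ref{awlimit} gives (2).

For (1), let $S(\alpha,\beta)$ say that $\alpha\le\beta$ and that almost all $N\in\cE_\beta$ satisfy version 2 of $\LP_\alpha(N;i,\delta)$ for all $i\in N\cap\delta$. It suffices to prove $S(\alpha,\beta)$ for all $\beta\in E$ with $\beta\ge e(\alpha)$. We use induction on $\alpha$.

For almost all $N\in\cE_\beta$, we have $\LP(N;i,j)$ for $i\le j$ in $N\cap\delta$, and the challenger has no winning strategy in $\Game'_{\alpha,\beta}(N,N')$. For such $N$ we use the strategy from the proof of Theorem \ref{main}, with Stage A replaced by the following.

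When the chooser has played $\alpha_m$, let $\gamma$ be least with $S(\alpha_m,\gamma)$. By the induction hypothesis $\gamma\le e(\alpha_m)<\beta$. By elementarity, every model of rank above $\gamma$ which contains $\bar\bbQ,\delta,\alpha_m$ also contains $\gamma$ and a witness for $S(\alpha_m,\gamma)$. So the challenger may play $\beta'_m=\gamma+1$ and $y'_m=\emptyset$, and the chooser's model $M_m$ then contains $\gamma$ and a witness $z$.

In version 2 put $M^*=M_m|\gamma$. In version 1 use Definition \ref{parameter}(c) to choose $M^*\in Y_m$. Either way we obtain $M^*\in\cE_\gamma$ which contains $z,\alpha_m,y_m,p_m$, such that $g_m$ is generic over $M^*$ and $Y_m\cap M^*$ is large in $M^*$. Put $M'_m=M^*|\alpha_m$. By $S(\alpha_m,\gamma)$ we have $M'_m\in\cE_{\alpha_m}$, and Lemma \ref{basic}(4) gives $p'\ge p_m$ in $N\cap\bbP_\delta/g_m$, totally generic over $M^*$, such that $Z_m=Y_m\cap\cM[p',M'_m]$ is large in $M'_m$. The challenger plays $M'_m$ and $Z_m$. Since $X_m$ and $Y_m$ are closed, this move is legal and $M'_m\in Y$.

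Stage B is unchanged, and for $\alpha=0$ it is again used alone. A play won by the chooser gives $q'$ above $p$ and $q$, totally generic over $N$, such that $Y\cap\cM[q',N]$ includes the $\alpha$-large set $\bigcup_m(Z_m\cup\{M'_m\})$.
\end{proof}

\begin{remark}\label{readings}
\begin{enumerate}
\item Models $K$ of positive rank occur only at the roots of trees. So Definition \ref{iteration2}(2) is needed for $\alpha>0$ only to obtain conclusion (2) for the same $\alpha$.

\item Where the printed definitions of \cite[\S4]{GS} differ from their use in the proof of \cite[Theorem 6.3]{GS}, we have followed the proof.
\begin{enumerate}
\item[(a)] Delayed properness is written in the ground model and starts from a set which is large at rank $\beta$, as in $(*)_1$ there. The chooser aims at $D_\alpha$, as at the end of that proof, rather than at $D^+_\alpha$.
\item[(b)] Clause (B) of \cite[Definition 4.12]{GS} states no relation between the given conditions and those it produces. We use the form $\AW$, as in $(*)_2$ there, with the same $\kappa\le\aleph_0$ in hypothesis and conclusion. We omit the case $\alpha=\beta$, in which clause (A)(g) of that definition cannot be met for $\beta>0$.
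\item[(c)] That proof assumes, as we do, that $f$ is continuous and that $\gp$ is simple in version 2.
\item[(d)] The game of \cite[Definition 4.2]{GS} treats $M_m|\alpha_m$ as a member of the sets being played. Our convention on closed sets makes this identification of a model with its restrictions explicit; compare \cite[Definition 4.11(b)]{GS}.
\end{enumerate}

\item In two further respects Theorem \ref{main2} is narrower than the printed statements. First, \cite{GS} asks only that $\lambda$ have cofinality above $\ell g(\bar\bbQ)$. We use regularity to obtain the fixed points of $e$, at the step where \cite{GS} takes sufficiently fast functions $f_{i,j}$. In a consistency proof one is free to choose $\lambda$ regular. Second, in Definition \ref{game2}(d) we keep the requirement $Y_m\in N$ of the other games, which \cite[Definition 4.2(3)]{GS} relaxes to $Y_m\in N'$. This makes no difference when $\gp$ is a $\Game_f$-winner. We make no claim without these two restrictions. Neither of them concerns Theorem \ref{main}.
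\end{enumerate}
\end{remark}

\end{document}
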